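# A short proof that boundedly compact Menger-connected sets are suns with contractible ball sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alimov proved that, in a large class of Banach spaces, a boundedly compact Menger-connected set is monotone path-connected, meets closed balls in cell-like sets, and is a sun. We give a short self-contained proof. Its main step uses only partitions of unity, the intermediate value theorem and compactness. The proof works in every real normed space and gives contractibility in every dimension.

## 1. The theorem and its background

Let $X$ be a real normed space. Write $B(x,r)$ for the closed ball, $d(x,M)$ for the distance from $x$ to $M\subset X$, and $P_Mx$ for the set of points of $M$ nearest to $x$. Let $E=-E$ be the set of extreme points of the dual unit ball $B^*$. By the Krein–Milman theorem,
$$\|v\|=\max_{f\in E}f(v)\qquad(v\in X).\tag{1}$$
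Let $\mathrm m(x,y)$ be the intersection of all closed balls containing $x$ and $y$, and put
$$[\![x,y]\!]=\{z:\ \min(f(x),f(y))\le f(z)\le\max(f(x),f(y))\text{ for all }f\in E\}.$$
A path $k$ is *monotone* if $f\circ k$ is monotone, not necessarily strictly, for every $f\in E$. A set $M$ is called:

- *boundedly compact* if its intersection with each closed ball is compact;
- *m-connected* (Menger-connected) if $M\cap\mathrm m(x,y)\ne\{x,y\}$ for all distinct $x,y\in M$;
- *monotone path-connected* if any two of its points are joined by a continuous monotone path in $M$;
- a *sun* if for each $x\in X$ there is $y\in M$ with $y\in P_M(y+\lambda(x-y))$ for all $\lambda\ge0$.

A compact metric space is *cell-like* if it embeds in an absolute neighbourhood retract so as to be contractible in each of its neighbourhoods. A contractible compact metric space is plainly cell-like. By homotopy invariance it is also acyclic in every (co)homology theory.

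**Theorem.** *Let $M$ be a nonempty, boundedly compact, m-connected subset of a real normed space $X$. Then:*

1. *$M$ is monotone path-connected.*
2. *Every nonempty set $M\cap B(x,r)$, and in particular every $P_Mx$, is a retract of $X$. Hence it is contractible, cell-like and acyclic.*
3. *$M$ is a sun.*

This contains the main result of Alimov [1, Theorem 1]. There $X$ is a Banach space, $E$ is weak\* separable, and it is assumed that
$$\mathrm m(x,y)=[\![x,y]\!]\qquad(x,y\in X).\tag{2}$$
Contractibility is obtained there only in finite dimensions.

The statement in the arXiv version of [1] also lists two alternatives, (b) and (c), to bounded compactness. Its conclusion includes cell-likeness of the ball sections, which forces bounded compactness. So the Theorem proves that statement in every case in which it is true. Section 4 gives counterexamples under (b) and (c), and proves the path-connectedness assertions that survive.

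### Earlier proofs

Brown [3, 4] proved that closed m-connected sets in finite-dimensional spaces are suns and are $n$-connected for all $n$. Alimov's proof, which develops ideas of Franchetti and Roversi [6], has the following steps.

- Monotone path-connectedness is quoted from [2].
- A compact m-connected set is represented as an inverse limit of m-connected subsets of the spaces $\ell^\infty(n)$.
- Brown's theorem is applied to these subsets.
- A theorem on inverse limits of cell-like compacta gives cell-likeness, and hence acyclicity.
- Solarity follows from Vlasov's theorem [13], which rests on the Eilenberg–Montgomery fixed point theorem for acyclic-valued maps.

Later, Tsar'kov [12] proved that approximatively compact weakly Menger-connected sets in Banach spaces admit continuous selections of near-best approximations. His characterizations of sets with such selections link this to contractibility of ball sections (see [11] and [1, §4]). I therefore do not claim contractibility, or the existence of the selections in Lemma 2, as new results. I quote [12] from its abstract and have not seen its proofs.

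For closed monotone path-connected subsets of $\ell^\infty(n)$, Buhovsky, Solan and Solan [5] gave two elementary proofs of contractibility. The first uses repeated subdivision of cubical grids, cycling through the coordinates, followed by a Cantor-type construction. The second approximates the metric projection by a set-valued map with open graph, selects one coordinate at a time, and iterates the resulting map. Both proofs are finite-dimensional.

### What is new

The contribution is the proof, chiefly that of Lemma 2. As in [5], we treat one functional at a time. However, we only confine its value to a short *open* interval, and we return to each functional infinitely often. The construction then never leaves $M$ and is independent of dimension. It needs no thickening of $M$, no grids and no reduction to finite dimensions.

Parts 2 and 3 each follow from this lemma in a few lines. Brown's theorem, inverse limits, shape theory, Vlasov's theorem and the Eilenberg–Montgomery theorem are not used. Beyond basic topology and functional analysis, we need only the following, for part 3.

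**Schauder's theorem** (see [7]). *A continuous map from a normed space into a compact subset of that space has a fixed point.*

The other ingredients are classical in spirit. Lemma 1 is a form of Menger's theorem [9], proved by the usual maximal chain argument. Averaging with a partition of unity comes from selection theory [10]. The use of fixed points to prove solarity goes back to Klee and Vlasov (see [13]).

## 2. Proof of the Theorem

We use the identity (2). It is a hypothesis in [1], and Section 3 shows that it always holds. We also use two simple observations.

**(A)** *The intersection of a monotone path-connected set with any family of open or closed balls and slabs is monotone path-connected.* Here a slab is a set $f^{-1}(J)$, where $f\in E$ and $J\subset\mathbb R$ is an interval. Indeed, a monotone path with both ends in a slab stays in it, and by (1) every open or closed ball is an intersection of slabs.

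**(B)** *The points of a separable set $K\subset X$ are separated by a sequence in $E$.* Take $(v_i)$ dense in $K-K$ and $f_i\in E$ with $f_i(v_i)=\|v_i\|$. If $0\neq v\in K-K$ and $\|v-v_i\|<\|v\|/2$, then $f_i(v)>0$.

**Lemma 1.** *Let $M$ be m-connected and let $x,y\in M$. If $K=M\cap\mathrm m(x,y)$ is compact, then a continuous monotone path in $K$ joins $x$ to $y$.*

*Proof.* For $u,v\in K$, write $u\preceq v$ if
$$f(y-x)\,f(v-u)\ge0\quad\text{for all }f\in E.\tag{3}$$
By (2), each $f\in E$ with $f(y-x)=0$ is constant on $K$. So $\preceq$ is a closed partial order on $K$, with least element $x$ and greatest element $y$. With $(f_i)$ as in (B), the function
$$h(u)=\sum_i2^{-i}f_i(y-x)\,f_i(u)$$
is continuous and strictly increasing on $K$.

Let $C$ be a maximal chain in $K$. It contains $x$ and $y$, and it is compact because the closure of a chain is a chain. Thus $h$ is an order-preserving homeomorphism of $C$ onto a compact subset of $\mathbb R$.

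If $h(C)$ were not an interval, there would be $u\prec v$ in $C$ with no point of $C$ strictly between them. By m-connectedness and (2), there is $z\in M\cap[\![u,v]\!]$ other than $u$ and $v$. Then $z\in K$ and $u\prec z\prec v$, contradicting maximality. Hence $h(C)$ is an interval, and $(h|_C)^{-1}$ is the required path. ∎

**Lemma 2.** *Let $M$ be nonempty, boundedly compact and monotone path-connected. Let $T\subset X$, and let $\rho:T\to\mathbb R$ be continuous with $\rho(x)>d(x,M)$ for all $x\in T$. Then there is a continuous map $s:T\to M$ with $\|x-s(x)\|\le\rho(x)$ for all $x\in T$.*

*Proof.* By (B), choose a sequence $(f_n)$ in $E$ that separates the points of $M$, with every term repeated infinitely often. We construct continuous functions $g_n:T\to\mathbb R$ such that all the sets
$$M_n(x)=\bigl\{z\in M:\ \|x-z\|<\rho(x),\ \ |f_j(z)-g_j(x)|<1/j\ \text{ for }1\le j\le n\bigr\}$$
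are nonempty. For $n=0$ this is the hypothesis on $\rho$.

Suppose $g_1,\dots,g_{n-1}$ have been chosen. The sets
$$U_z=\{x\in T:\ z\in M_{n-1}(x)\}\qquad(z\in M)$$
form an open cover of the metric space $T$. Take a locally finite partition of unity $(p_z)_{z\in M}$ with $p_z=0$ outside $U_z$, and put
$$g_n(x)=\sum_z p_z(x)f_n(z).$$
Then $g_n$ is continuous, and $g_n(x)$ is a convex combination of values of $f_n$ on $M_{n-1}(x)$. By (A), $M_{n-1}(x)$ is path-connected. So $f_n$ takes the value $g_n(x)$ at some point of $M_{n-1}(x)$, and this point lies in $M_n(x)$. This completes the induction.

The closures $\overline{M_n(x)}$ are nested nonempty compact subsets of $M$. Choose $s(x)$ in their intersection. Then
$$\|x-s(x)\|\le\rho(x),\qquad |f_n(s(x))-g_n(x)|\le1/n\quad\text{for all }n.$$
Each $f_j$ occurs infinitely often, so $f_j\circ s$ is the uniform limit of a subsequence of $(g_n)$ and is therefore continuous.

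If $x_i\to x$ in $T$, the points $s(x_i)$ are bounded and so lie in a compact subset of $M$. Every cluster point $z$ of this sequence satisfies $f_j(z)=f_j(s(x))$ for all $j$, and hence equals $s(x)$. Thus $s$ is continuous. ∎

**Proof of part 1.** The set $\mathrm m(x,y)$ is closed and bounded, so Lemma 1 applies. ∎

**Proof of part 2.** Let $K=M\cap B(x,r)$ be nonempty. The choice $r=d(x,M)$ gives $K=P_Mx$, which is nonempty by bounded compactness. The set $K$ is compact, and it is monotone path-connected by part 1 and (A).

Apply Lemma 2 to $K$ with $T=X\setminus K$ and $\rho=2d(\cdot,K)$, and extend $s$ by the identity on $K$. Since $\|v-s(v)\|\le2d(v,K)$ for all $v$, the extension is continuous. So $s$ retracts $X$ onto $K$. For any $u_0\in K$, the homotopy $(u,t)\mapsto s((1-t)u+tu_0)$ contracts $K$. ∎

**Proof of part 3.** Fix $x\in X$. For each integer $n>d(x,M)$ let $K_n=M\cap B(x,n)$. Lemma 2 gives a continuous map $s_n:X\to K_n$ with
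$$\|v-s_n(v)\|\le d(v,K_n)+1/n\qquad(v\in X).$$
By Schauder's theorem, the map $y\mapsto s_n(y+n(x-y))$ has a fixed point $y_n\in K_n$. Take $v=y_n+n(x-y_n)$. For $z\in K_n$ and $0\le\lambda\le n$ we obtain
$$n\|x-y_n\|-\tfrac1n\ \le\ \|v-z\|\ \le\ (n-\lambda)\|x-y_n\|+\|y_n+\lambda(x-y_n)-z\|.$$
Therefore
$$\lambda\|x-y_n\|\le\|y_n+\lambda(x-y_n)-z\|+\tfrac1n.\tag{4}$$
With $\lambda=1$ and $z\in P_Mx$, this shows that $(y_n)$ is bounded. So a subsequence converges to some $y\in M$. For fixed $z\in M$ and $\lambda\ge0$, inequality (4) holds for all large $n$. In the limit,
$$\lambda\|x-y\|\le\|y+\lambda(x-y)-z\|.$$
This says that $y\in P_M(y+\lambda(x-y))$ for all $\lambda\ge 0$. ∎

This completes the proof under Alimov's hypotheses on $X$.

## 3. The identity (2) always holds

This section is needed only to remove the hypothesis (2), whose general validity is left undecided in [1, §3]. The argument is of a kind standard in the theory of ball separation (see [8]).

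**Lemma 3.** *In every real normed space, $\mathrm m(x,y)=[\![x,y]\!]$.*

*Proof.* The inclusion $\supset$ follows from (1). Let $z\notin[\![x,y]\!]$, and translate so that $z=0$. Then some $f\in E$ has $f(x)>0$ and $f(y)>0$.

Let $D$ be the convex hull of the two weak\* compact convex sets $\{g\in B^*:g(x)\le0\}$ and $\{g\in B^*:g(y)\le0\}$. Then $D$ is weak\* compact, and $f\notin D$ because $f$ is extreme. By the Hahn–Banach theorem there are a unit vector $u\in X$ and $\delta>0$ with $g(u)\le1-\delta$ for all $g\in D$.

Take $t>\max(\|x\|,\|y\|)/\delta$ and let $g\in B^*$. If $g(x)>0$, then $g(tu-x)<t$. Otherwise $g\in D$, and
$$g(tu-x)\le t(1-\delta)+\|x\|<t.$$
By (1), $\|tu-x\|<t$, and likewise $\|tu-y\|<t$. So some closed ball centred at $tu$ contains $x$ and $y$ but not $0$. ∎

## 4. Sets that are not boundedly compact

In this section, as in [1], $X$ is a Banach space and $F=(f_i)$ is a countable weak\* dense subset of $E$. The *associated norm* is $|v|=\sum_i\alpha_i|f_i(v)|$, where $\alpha_i>0$ and $\sum_i\alpha_i<\infty$. The two alternative hypotheses in [1, Theorem 1] are:

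- **(b)** $M$ is $|\cdot|$-closed, and $\mathrm m(x,y)$ is $|\cdot|$-compact for all $x,y\in X$;
- **(c)** $\mathrm m(x,y)$ is norm compact for all $x,y\in X$.

Neither implies the whole conclusion stated there.

**Example 1.** Let $X=c_0$ and $|z|=\sum_n2^{-n}|z_n|$. Each $\mathrm m(x,y)$ is a coordinate box and is norm compact. The hyperplane $M=\{z:\sum_n2^{-n}z_n=0\}$ is closed in both norms. It is convex, hence m-connected. So both (b) and (c) hold.

The functional defining $M$ does not attain its norm, so $P_Mx=\varnothing$ for all $x\notin M$. Thus $M$ is not a sun, and the assertions about $P_Mx$ fail. Also $M\cap B(0,1)$ is not compact, so it is not cell-like.

**Example 2.** Let $X=\ell^\infty$, with $F$ consisting of the coordinate functionals and their negatives. Each $\mathrm m(x,y)$ is a coordinate box, and is $|\cdot|$-compact by Tikhonov's theorem. The set
$$M=\{(t,t^2,t^3,\dots):0\le t\le1\}$$
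is m-connected and $|\cdot|$-compact, hence closed in both norms. So (b) holds. But $(1,1,\dots)$ is at norm distance $1$ from every other point of $M$, so $M$ is not even connected.

The next proposition gives the valid path-connectedness statements. Its last part is [1, Theorem 2].

**Proposition.** *Let $M\subset X$ be closed and m-connected.*

1. *Under* (c), *$M$ is monotone path-connected.*
2. *Under* (b), *any two points of $M$ are joined in $M$ by a monotone $|\cdot|$-continuous path. If $X$ is separable, this path is norm continuous.*
3. *If $X$ is separable and $M$ is boundedly weakly compact, then $M$ is monotone path-connected.*

*Proof.* Part 1 is immediate from Lemma 1.

*Part 2.* The set $K=M\cap\mathrm m(x,y)$ is $|\cdot|$-compact. By density, (3) need only be tested on $F$, so the order is $|\cdot|$-closed. If we define $h$ using $F$ and the weights $\alpha_i$, then $h$ is $|\cdot|$-continuous. The proof of Lemma 1 now gives a monotone $|\cdot|$-continuous path $k$.

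Let $X$ be separable and let $t_n\to t$ monotonically. It suffices to show that $(k(t_n))$ is norm Cauchy, since its norm limit must then be $k(t)$. If it is not, pass to a subsequence such that the vectors $d_n=k(t_{n+1})-k(t_n)$ satisfy $\|d_n\|\ge\delta>0$.

For each $f\in E$, the numbers $f(d_n)$ are all nonnegative or all nonpositive. Hence, for $A\subset\mathbb N$, the partial sums of $\sum_{n\in A}d_n$ lie in $[\![0,k(t)-k(t_1)]\!]$. By (b) they have a $|\cdot|$-cluster point $w_A$, and $f(w_A)=\sum_{n\in A}f(d_n)$ for $f\in F$. If $A\subset A'$ and $n\in A'\setminus A$, then
$$\|w_{A'}-w_A\|\ge\sup_{f\in F}|f(d_n)|=\|d_n\|\ge\delta.$$
There is an uncountable chain of subsets of $\mathbb N$: enumerate $\mathbb Q$ and take Dedekind cuts. This contradicts separability.

*Part 3.* The proof of Lemma 1, run in the weak topology, gives a weakly continuous monotone path $k$. Let $t_n\to t$ monotonically. On the weak\* closure of $E$, which is compact, the continuous functions $f\mapsto|f(k(t_n)-k(t))|$ decrease pointwise to $0$. By Dini's theorem they converge uniformly, so $\|k(t_n)-k(t)\|\to0$ by (1). ∎

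Finally, for any m-connected $M$, a set $M\cap B(x,r)$ is again m-connected. Whenever it is nonempty and compact, the Theorem shows that it is a contractible sun. No claim is made here about acyclicity of noncompact ball sections, which the proof in [1] does not treat either.
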